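\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ext}{\sqsupseteq}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}

\title{The complexity of dimension and of absolute retracts in Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that zero-dimensionality of Polish spaces is $\Sigma^1_2$-complete, already for the closed subsets of a single one-dimensional Polish space. This answers a question of Debs and Saint Raymond. Finite dimension, countable dimension and being an absolute (neighborhood) retract are $\Sigma^1_2$-complete as well, and so are the homeomorphism classes of the Baire space and of the Hilbert space.
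\end{abstract}

\section{Introduction}\label{sec_intro}

Descriptive set theory measures how simple a characterization of a topological property can be. For compact metrizable spaces the answer is often low in the hierarchy. For instance, if $X$ is compact then the set $\F_0(X)$ of its closed zero-dimensional subsets is $G_\delta$ in the hyperspace $\F(X)$ of all closed subsets. Banakh, Cauty and Zarichnyi \cite[Question 9.12]{bcz} asked for the complexity of $\F_0(X)$ when $X$ is an arbitrary Polish space.

The best results known to us are due to Debs and Saint Raymond \cite{dsr18}. They showed that $\F_0(X)$ is $\bSigma^1_2$ for every analytic space $X$, and built an analytic space for which it is $\bSigma^1_2$-complete. For a Polish $X$ they obtained hardness for the class defined by applying the game quantifier to $\bSigma^0_2$, which is contained in $\boldsymbol{\Delta}^1_2$. They left open whether the $\bSigma^1_2$-complete example can be Polish, or even Borel. In \cite{dsr20} they proved that several connectedness properties of Polish spaces are $\bPi^1_2$-complete.

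A parallel program in computable topology asks how hard it is to recognize a given space up to homeomorphism. The homeomorphism class of a compact space is always Borel. Harrison-Trainor and Haydar \cite{hh} showed that it is $\Pi^0_4$-complete for the interval and the circle, and $\Pi^1_1$-complete for the real line. Two basic examples beyond local compactness are the Baire space $\Baire$ and the Hilbert space $\ell_2$. Their classical characterizations, by Alexandrov and Urysohn \cite[Theorem 7.7]{ke} and by Toru\'nczyk \cite{to81}, rest respectively on zero-dimensionality and on being an absolute retract.

In this paper we show that both properties and both homeomorphism classes are $\Sigma^1_2$-complete, and we find a one-dimensional $G_\delta$-set $Z\subseteq\R^3$ such that $\F_0(Z)$ is $\bSigma^1_2$-complete. The reductions leave a wide gap. From a $\Sigma^1_2$ statement we compute a Polish space which is homeomorphic to $\Baire$ if the statement is true, and is strongly infinite-dimensional otherwise. We compute a second space which is homeomorphic to $\ell_2$ if the statement is true, and is not an absolute neighborhood retract otherwise.

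To compute presentations we use a viewpoint of Hoyrup, Rojas, Selivanov and Stull \cite{hrss}. They describe an effective quasi-Polish space by two separate data, a $\Pi^0_2$ condition and overt information (see also \cite{bps}). The overt information only sees the closure of a set. One can therefore keep it trivial and store a parameter in the $\Pi^0_2$ condition alone, as they do with their spaces $[\alpha,1]_<$. Our situation is similar in the Hilbert cube, where the $\Pi^0_2$ condition will decide the dimension of a dense set. The main new ingredient is the dichotomy of Theorem \ref{thm_dich}.

Section \ref{sec_prel} recalls the notions and classical theorems that we need. Section \ref{sec_pi2} builds the $\Pi^0_2$-sets and proves the dichotomy. We apply it to dimension in Section \ref{sec_dim} and to absolute retracts in Section \ref{sec_ar}. Section \ref{sec_comp} gives the matching upper bounds and some consequences.

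\section{Preliminaries}\label{sec_prel}

All spaces are separable and metrizable. We write $I=[0,1]$ and $\Baire=\N^\N$, and $C\subseteq I$ is the middle-third Cantor set. The set of finite binary strings is $2^*$, the empty string is $\varepsilon$, and $u\ext s$ means that $u$ extends or equals $s$. Lightface pointclasses are effective. The section of a set $Y\subseteq 2^\N\times K$ at $\alpha\in2^\N$ is denoted by $Y_\alpha$.

A \defin{presentation} of a non-empty Polish space consists of a compatible complete metric $d$ and a dense sequence $(y_i)_{i\in\N}$. It is given by an oracle approximating the numbers $d(y_i,y_j)$. A computable Polish space is a space with a computable presentation.

\begin{definition}
A class $\mathcal{K}$ of Polish spaces is \defin{$\Sigma^1_2$-hard} if for every $\Sigma^1_2$-set $S\subseteq 2^\N$ one can compute from $\alpha\in2^\N$ a presentation of a space that belongs to $\mathcal{K}$ iff $\alpha\in S$. It is \defin{$\Sigma^1_2$-complete} if in addition the presentations of its members form a $\Sigma^1_2$-set.
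\end{definition}

Some lightface $\Sigma^1_2$-set is $\bSigma^1_2$-complete, so this notion implies $\bSigma^1_2$-completeness under continuous reductions. It also implies that the index set of the computable members of $\mathcal{K}$ is many-one complete for $\Sigma^1_2$.

A subset of a computable Polish space is \defin{computably overt} if one can enumerate the basic open sets that meet it. As in \cite{hrss}, the set need not be closed. By \cite{ho17} (see \cite[Section 3]{hrss}), a non-empty $\Pi^0_2$-set is computably overt exactly when it has a dense computable sequence. We use the description of spaces by overt $\Pi^0_2$-sets in the following metric form.

\begin{lemma}\label{lem_pres}
Let $K$ be the Hilbert cube and $Y\in\Pi^0_2(2^\N\times K)$. Assume that there is a non-empty computably overt $\Pi^0_2$-set $G\subseteq K$ such that $G\subseteq Y_\alpha\subseteq\overline{G}$ for all $\alpha$. Then a presentation of $Y_\alpha$ can be computed from $\alpha$.
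\end{lemma}
\begin{proof}
A dense computable sequence in $G$ is a dense sequence in every $Y_\alpha$. Write $Y=\bigcap_n\{\psi_n>0\}$ with uniformly computable functions $\psi_n:2^\N\times K\to I$, and let $d$ be the usual metric of $K$. The classical formula
\[
d_\alpha(p,p')=d(p,p')+\sum_n2^{-n}\min\left(1,\left|\frac{1}{\psi_n(\alpha,p)}-\frac{1}{\psi_n(\alpha,p')}\right|\right)
\]
defines a compatible complete metric on $Y_\alpha$. Its values on the dense sequence are computable from $\alpha$. \qed
\end{proof}

A \defin{partition} between two disjoint closed sets $F^0,F^1$ is a closed set whose complement is the union of two disjoint open sets containing $F^0$ and $F^1$ respectively. A sequence of pairs $(F^0_n,F^1_n)_{n\in\N}$ of disjoint closed sets is \defin{essential} if $\bigcap_nL_n\neq\emptyset$ whenever each $L_n$ is a partition between $F^0_n$ and $F^1_n$. A space is \defin{strongly infinite-dimensional} if it has an essential sequence, and weakly infinite-dimensional otherwise. It is \defin{countable-dimensional} if it is a countable union of zero-dimensional subspaces. The following facts can be found in \cite{en}.
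\begin{description}
\item[(D1)] In a zero-dimensional space, disjoint closed sets can be separated by a clopen set.
\item[(D2)] A non-empty space has dimension at most $n$ iff it is a union of $n+1$ zero-dimensional subspaces. Every zero-dimensional subspace is contained in a zero-dimensional $G_\delta$-set.
\item[(D3)] Let $X\subseteq K$, and let $F^0,F^1$ be closed subsets of $K$ with disjoint closed neighborhoods $N^0,N^1$. For every partition $L'$ in $X$ between $X\cap N^0$ and $X\cap N^1$, there is a partition $L$ in $K$ between $F^0$ and $F^1$ with $L\cap X\subseteq L'$.
\item[(D4)] The pairs of opposite faces of $I^\N$ form an essential sequence. A strongly infinite-dimensional space is not countable-dimensional.
\item[(D5)] If a closed continuous map onto a zero-dimensional space has zero-dimensional fibers, then its domain is zero-dimensional.
\end{description}

A space is an \defin{absolute retract} (AR) if it is a retract of every metrizable space containing it as a closed set. It is an \defin{absolute neighborhood retract} (ANR) if it is a retract of some neighborhood in every such space. We refer to \cite[Chapter 6]{sa} for the first two facts below. The third is a theorem of Toru\'nczyk \cite{to74}.
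\begin{description}
\item[(R1)] Compact polyhedra, $I^\N$ and $\ell_2$ are ANRs. Finite products, open subspaces and retracts of ANRs are ANRs, and so is every space covered by open ANRs. The ARs are the contractible ANRs.
\item[(R2)] Let $P\subseteq M$ be \defin{homotopy dense}, which means that there is a homotopy $H:M\times I\to M$ with $H_0=\mathrm{id}$ and $H_u(M)\subseteq P$ for all $u>0$. If $P$ is an ANR then so is $M$.
\item[(R3)] If $M$ is a Polish AR then $M\times\ell_2$ is homeomorphic to $\ell_2$. If $M$ is a Polish ANR then $M\times\ell_2$ is an $\ell_2$-manifold, i.e.\ it is covered by open sets homeomorphic to $\ell_2$.
\end{description}

\section{A family of $\Pi^0_2$-sets}\label{sec_pi2}

Say that $B\subseteq C\times I$ is \defin{total} if for every $x\in C$ there is a \defin{witness}, i.e.\ some $y$ with $(x,y)\in B$. We associate with $B$ a subset of a Hilbert cube. Whenever a rational translate of a coordinate takes a value $x\in C$, another coordinate will have to record a witness for $x$.

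Let $J$ be the disjoint union of $\N$ and $2^*$, and let $A=I^J$. A point $a\in A$ has coordinates $a_n$ for $n\in\N$ and $a_s$ for $s\in2^*$. Let $J_k=\N\cup\{s\in2^*:|s|<k\}$ and let $\pi_k:A\to I^{J_k}$ be the projection. In particular $\pi_0$ maps $A$ onto $I^\N$.

Fix a computable enumeration $(c_k,q_k)_{k\in\N}$ of $J\times\Q$, with repetitions allowed, such that $c_k\in J_k$. Put
\[
f_k(a)=a_{c_k}+q_k,\qquad \delta_k(a)=\dist(f_k(a),C).
\]
For $s\in2^*$ define
\begin{align*}
A_s&=\{a\in A:\text{for all }j<|s|,\ \delta_j(a)=0\iff s(j)=1\},\\
\lambda_s(a)&=\min\big(\{1\}\cup\{\delta_j(a):j<|s|,\ s(j)=0\}\big).
\end{align*}
For each $k$, every point of $A$ lies in exactly one $A_s$ with $|s|=k$. The function $\lambda_s$ is computable on $A$ and positive on $A_s$. If $|s|=k$ then
\begin{equation}\label{eq_lambda}
\lambda_{s1}=\lambda_s\quad\text{and}\quad\lambda_{s0}=\min(\lambda_s,\delta_k).
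\end{equation}

\begin{definition}
For $B\subseteq C\times I$, let $X(B)$ be the set of points $a\in A$ satisfying the following condition for every $k\in\N$:
\begin{equation}\tag{$W_k$}
\text{if }|s|=k\text{ and }a\in A_{s1},\text{ then }\big(f_k(a),\,a_s/\lambda_s(a)\big)\in B.
\end{equation}
\end{definition}

Witnesses are thus recorded at scale $\lambda_s(a)$. If $f_j(a)$ narrowly misses $C$, then all later witnesses are recorded at a very small scale.

We will often use the following observation. For $|s|=k$, the values of $f_k$, $\delta_k$, $\lambda_s$, $\lambda_{s0}$ and $\lambda_{s1}$ at $a$ only depend on $\pi_k(a)$. So do membership in $A_s$, $A_{s0}$ and $A_{s1}$, and the conditions $(W_j)$ for $j<k$.

\begin{lemma}\label{lem_pi2}
If $B\subseteq 2^\N\times C\times I$ is $\Pi^0_2$ then $\{(\alpha,a):a\in X(B_\alpha)\}$ is $\Pi^0_2$. Each $X(B_\alpha)$ is dense in $A$, and a presentation of it can be computed from $\alpha$.
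\end{lemma}
\begin{proof}
Write $B=\bigcap_nO_n$ with uniformly effective open sets $O_n\subseteq2^\N\times\R^2$. One has $a\in X(B_\alpha)$ iff for all $s$ and $n$,
\[
a\notin A_{s1}\quad\text{or}\quad\Big(\lambda_s(a)>0\text{ and }\big(\alpha,f_{|s|}(a),a_s/\lambda_s(a)\big)\in O_n\Big).
\]
These conditions are Boolean combinations of uniformly effective open sets, which proves the first assertion.

Each $X(B_\alpha)$ contains the $\Pi^0_2$-set $X(\emptyset)=(I\setminus(C+\Q))^J$. As $C+\Q$ is meager, this set is dense in $A$, hence computably overt. Lemma \ref{lem_pres} applies with $G=X(\emptyset)$. \qed
\end{proof}

By a \defin{section} of $\pi_0$ we mean a continuous map $\sigma:I^\N\to A$ with $\pi_0\circ\sigma=\mathrm{id}$. We will show that if $B$ is total then every open set containing $X(B)$ contains the image of a section. For graphs of functions, this property is the almost continuity of Stallings \cite{st}.

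Fix a total set $B$ and an open set $U\subseteq A$ containing $X(B)$.

\begin{definition}
A \defin{task} is a pair $(s,D)$ where $s\in2^*$ and $D$ is a compact subset of $A_s$, possibly empty, such that every $a\in D$ satisfies $(W_j)$ for all $j<|s|$, and $a_u=0$ for all $u\ext s$.

A \defin{solution} of $(s,D)$ is a continuous map $h:D\to U$ such that for all $a\in D$:
\begin{itemize}
\item $h(a)$ agrees with $a$ outside the coordinates $u\ext s$,
\item $h(a)_u\leq\lambda_s(a)$ for all $u\ext s$.
\end{itemize}

A \defin{subtask} of $(s,D)$ is a task $(si,D')$ with $i\in\{0,1\}$ and $\pi_{|s|}(D')\subseteq\pi_{|s|}(D)$.
\end{definition}

\begin{lemma}\label{lem_step}
If all the subtasks of a task have solutions, then the task has a solution.
\end{lemma}
\begin{proof}
Let $(s,D)$ be the task, $k=|s|$ and $V=\{s\}\cup\{u:u\ext s1\}$. We first use the coordinates in $V$ to handle the points where $\delta_k$ is small. We then use the coordinates $u\ext s0$ to handle the other points.

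Call a continuous map $g$ from a closed subset of $D$ to $A$ \emph{admissible} if $g(a)$ agrees with $a$ outside $V$ and $g(a)_u\leq\lambda_s(a)$ for $u\in V$. Every admissible map has an admissible extension to $D$, by the Tietze theorem applied to the functions $a\mapsto g(a)_u/\lambda_s(a)\in I$ for $u\in V$. Note that $\pi_k(g(a))=\pi_k(a)$ and that $g(a)_u=0$ for $u\ext s0$.

For $b\in A$ and $r>0$, let $T(b,r)$ be the set of points $b'\in A$ that agree with $b$ outside the coordinates $u\ext s0$ and satisfy $b'_u\leq r$ for all $u\ext s0$.

\begin{claim}
There are an admissible map $g:D\to A$ and $r>0$ such that $T(g(a),r)\subseteq U$ for all $a\in D$ with $\delta_k(a)\leq r$.
\end{claim}
\begin{proof}[of the claim]
Let $x\in C$, let $y$ be a witness for $x$ and let $D_x=\{a\in D:f_k(a)=x\}$. For $a\in D_x$, let $a'$ be obtained from $a$ by setting the coordinate $s$ to $y\lambda_s(a)$. Then $a'$ belongs to $A_{s1}$, satisfies $(W_j)$ for all $j\leq k$, and vanishes at all $u\ext s1$. Hence $(s1,\{a':a\in D_x\})$ is a subtask, and it has a solution $h_x$. As $\lambda_{s1}=\lambda_s$, the map $a\mapsto h_x(a')$ is admissible on $D_x$. Extend it to an admissible map $g_x:D\to A$. One has $g_x(D_x)\subseteq U$.

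There is $r_x>0$ such that
\begin{equation}\label{eq_tube}
a\in D\text{ and }|f_k(a)-x|\leq r_x\implies T(g_x(a),r_x)\subseteq U.
\end{equation}
Otherwise there are points $a^n\in D$ with $f_k(a^n)\to x$ and points $b^n\in T(g_x(a^n),1/n)$ outside $U$. Along a subsequence, $a^n$ converges to some $a\in D_x$. Then $b^n$ converges to $g_x(a)\in U$, which is impossible as $U$ is open.

The set $C$ is compact and zero-dimensional. It is therefore a disjoint union of finitely many non-empty compact sets $C_i$, each lying within distance $r_{x_i}/2$ of some $x_i\in C$. Choose a positive $r\leq\min_ir_{x_i}/2$ such that the closed $r$-neighborhoods of the sets $C_i$ are pairwise disjoint. The sets
\[
D^i=\{a\in D:\dist(f_k(a),C_i)\leq r\}
\]
are closed and pairwise disjoint, and their union is $\{a\in D:\delta_k(a)\leq r\}$. Let $g$ be an admissible extension to $D$ of the map that equals $g_{x_i}$ on $D^i$. The claim follows from (\ref{eq_tube}).
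\end{proof}

Let $D'=g(\{a\in D:\delta_k(a)\geq r/2\})$. It is a compact subset of $A_{s0}$. Its points satisfy $(W_j)$ for $j<k$, satisfy $(W_k)$ vacuously, and vanish at all $u\ext s0$. Hence $(s0,D')$ is a subtask, and it has a solution $h'$.

Take a continuous function $\theta:D\to I$ which is $0$ where $\delta_k\leq r/2$ and $1$ where $\delta_k\geq r$. For $a\in D$, let $h(a)$ agree with $g(a)$ outside the coordinates $u\ext s0$, and for $u\ext s0$ put
\[
h(a)_u=\begin{cases}
\theta(a)\,h'(g(a))_u&\text{if }\delta_k(a)\geq r/2,\\
0&\text{if }\delta_k(a)\leq r/2.
\end{cases}
\]
The two cases agree when $\delta_k(a)=r/2$, so $h$ is continuous. By (\ref{eq_lambda}),
\begin{equation}\label{eq_small}
h(a)_u\leq\min(\lambda_s(a),\delta_k(a))\quad\text{for all }u\ext s0.
\end{equation}
Thus $h$ only changes the coordinates $u\ext s$, and gives them values at most $\lambda_s(a)$.

It remains to check that $h(a)\in U$. If $\delta_k(a)\geq r$ then $h(a)=h'(g(a))\in U$. If $\delta_k(a)\leq r$ then $h(a)\in T(g(a),r)$ by (\ref{eq_small}), so $h(a)\in U$ by the claim. \qed
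\end{proof}

\begin{lemma}\label{lem_all}
Every task has a solution.
\end{lemma}
\begin{proof}
Assume that $(s_m,D_m)$ is a task without solution, where $m=|s_m|$. By Lemma \ref{lem_step} there is a sequence $(s_k,D_k)_{k\geq m}$ of tasks without solutions, each a subtask of the previous one. In particular $|s_k|=k$.

No $D_k$ is contained in $U$, since the inclusion map would be a solution. Choose $a^k\in D_k\setminus U$, and let $a$ be a cluster point of this sequence in the compact set $A\setminus U$. For $l\geq k$ one has $\pi_k(a^l)\in\pi_k(D_k)$. The set $\pi_k(D_k)$ is compact, so it contains $\pi_k(a)$. Therefore $a$ satisfies $(W_j)$ for all $j<k$. As $k$ is arbitrary, $a\in X(B)\subseteq U$, a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm_dich}
Let $B\subseteq C\times I$.
\begin{enumerate}
\item If $B$ is not total then $X(B)$ is zero-dimensional.
\item If $B$ is total then every open subset of $A$ containing $X(B)$ contains the image of a section of $\pi_0$.
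\end{enumerate}
\end{theorem}
\begin{proof}
Assume that $x\in C$ has no witness, and let $a\in X(B)$. If $f_k(a)=x$ then $a\in A_{s1}$ for some $s$ of length $k$, and $(W_k)$ provides a witness for $x$. Hence $f_k(a)\neq x$ for all $k$, so no coordinate of $a$ lies in $x+\Q$. Thus $X(B)$ is a non-empty subspace of the zero-dimensional space $(I\setminus(x+\Q))^J$.

If $B$ is total, apply Lemma \ref{lem_all} to the task $(\varepsilon,I^\N\times\{0\}^{2^*})$. After identifying its domain with $I^\N$, a solution is a section with values in the given open set. \qed
\end{proof}

\section{Dimension}\label{sec_dim}

In this section and the next one, $S\subseteq2^\N$ is an arbitrary $\Sigma^1_2$-set. There is a $\Pi^0_1$-set $B\subseteq2^\N\times2^\N\times\Baire$ such that $\alpha\in S$ iff $\exists x\,\forall y\,(\alpha,x,y)\notin B$. Using computable homeomorphisms, identify the second factor with $C$ and the third with a $\Pi^0_2$-subset of $I$. Then $B$ becomes a $\Pi^0_2$-subset of $2^\N\times C\times I$, and
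\begin{equation}\label{eq_normal}
\alpha\in S\iff B_\alpha\text{ is not total}.
\end{equation}
We write $X_\alpha=X(B_\alpha)$.

\begin{proposition}\label{prop_sid}
If $\alpha\in S$ then $X_\alpha$ is zero-dimensional. If $\alpha\notin S$ then $X_\alpha$ is strongly infinite-dimensional.
\end{proposition}
\begin{proof}
The first assertion follows from (\ref{eq_normal}) and Theorem \ref{thm_dich}. Let $\alpha\notin S$. We show that the pairs
\[
\{a\in X_\alpha:a_n\leq1/3\},\qquad\{a\in X_\alpha:a_n\geq2/3\}\qquad(n\in\N)
\]
form an essential sequence. Assume that they have partitions $L'_n$ in $X_\alpha$ with empty intersection. By (D3) there are partitions $L_n$ in $A$ between the faces $\{a_n=0\}$ and $\{a_n=1\}$ such that $L_n\cap X_\alpha\subseteq L'_n$. The open set $A\setminus\bigcap_nL_n$ contains $X_\alpha$, so it contains the image of a section $\sigma$ by Theorem \ref{thm_dich}. The sets $\sigma^{-1}(L_n)$ are then partitions between the opposite faces of $I^\N$ with empty intersection, contradicting (D4). \qed
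\end{proof}

\begin{theorem}\label{thm_baire}
One can compute from $\alpha$ a presentation of a Polish space which is homeomorphic to $\Baire$ if $\alpha\in S$, and is strongly infinite-dimensional if $\alpha\notin S$.
\end{theorem}
\begin{proof}
Take $X_\alpha\times\Baire$, presented using Lemma \ref{lem_pi2}. It is non-empty and its compact subsets have empty interior. If $\alpha\in S$ it is also zero-dimensional, so it is homeomorphic to $\Baire$ by the Alexandrov--Urysohn theorem \cite[Theorem 7.7]{ke}. If $\alpha\notin S$, an essential sequence in a closed copy of $X_\alpha$ is essential in the whole product. \qed
\end{proof}

We now turn to hyperspaces. Following \cite{dsr18}, $\F(Z)$ carries the topology obtained by taking closures in a metrizable compactification of $Z$ and using the Vietoris topology. Its Borel structure is the Effros structure. We need two more results:
\begin{itemize}
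\item For every space $Y$ and every $Z\subseteq2^\N\times Y$, the set $\{\alpha:\dim Z_\alpha=0\}$ is continuously reducible to $\F_0(Z)$ \cite[Corollary 3.3]{dsr18}.
\item Every non-degenerate Peano continuum is the image of the Menger curve $\mu$ under a continuous open map with zero-dimensional fibers \cite{wi}.
\end{itemize}

\begin{theorem}\label{thm_hyper}
There is a one-dimensional $G_\delta$-set $Z\subseteq\R^3$ such that $\F_0(Z)$ is $\bSigma^1_2$-complete.
\end{theorem}
\begin{proof}
Choose $S$ to be $\bSigma^1_2$-complete. Let $\varphi:\mu\to A$ be a continuous open surjection with zero-dimensional fibers, and let
\[
Z=\{(\alpha,p)\in2^\N\times\mu:\varphi(p)\in X_\alpha\}.
\]
This is a $G_\delta$-set by Lemma \ref{lem_pi2}. The map $\varphi$ is open and closed, hence so is its restriction from the full preimage $Z_\alpha=\varphi^{-1}(X_\alpha)$ onto $X_\alpha$. If $Z_\alpha$ has a basis of clopen sets, their images form such a basis of $X_\alpha$. Conversely, if $X_\alpha$ is zero-dimensional then so is $Z_\alpha$ by (D5).

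Therefore $S=\{\alpha:\dim Z_\alpha=0\}$ by Proposition \ref{prop_sid}, and $S$ reduces to $\F_0(Z)$. The latter set is $\bSigma^1_2$ by the upper bound of \cite{dsr18}. Finally, $2^\N\times\mu$ is a one-dimensional compact space, so it embeds in $\R^3$ by the Menger--N\"obeling theorem. The dimension of $Z$ is exactly $1$, because some $Z_\alpha$ is not zero-dimensional. \qed
\end{proof}

\section{Absolute retracts}\label{sec_ar}

We use a variant of Borsuk's locally contractible compactum that is not an ANR \cite{bo}. Its singular part is a Hilbert cube, of which we only keep the subset $X_\alpha$. Thinning out the singular part of a non-ANR has a precedent in van Mill's work on the compact extension property \cite{vm}, which is based on cell-like maps.

Let $E$ be the set of pairs $(t,a)\in I\times A$ such that for every $n\geq1$,
\begin{equation}\label{eq_E}
2^{-n-1}<t<2^{-n}\implies a_0=0\ \text{ or }\ a_i\in\{0,1\}\text{ for some }1\leq i\leq n.
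\end{equation}
Here and throughout this section, subscripts of $a$ are natural numbers. The set $E$ is effectively closed. Put
\[
P=\{(t,a)\in E:t>0\},\qquad M_\alpha=P\cup(\{0\}\times X_\alpha).
\]

\begin{lemma}\label{lem_P}
The space $P$ is a contractible ANR. A presentation of $M_\alpha$ can be computed from $\alpha$.
\end{lemma}
\begin{proof}
The set $P\cap\{t\geq2^{-n-1}\}$ is the product of a compact polyhedron in the variables $t,a_0,\ldots,a_n$ with a Hilbert cube. By (R1), the open sets $P\cap\{t>2^{-n-1}\}$ are ANRs, and so is their union $P$. Moving $a_0$ linearly to $0$ preserves (\ref{eq_E}). It deforms $P$ onto its convex subset $\{t>0,\ a_0=0\}$, so $P$ is contractible.

The points of $P$ whose coordinates are rational and almost all zero form a dense computable sequence in $P$. Hence $P$ is a computably overt $\Pi^0_2$-set. It contains $\{2^{-n}\}\times A$ for every $n$, so $P\subseteq M_\alpha\subseteq\overline{P}$. Membership of $(t,a)$ in $M_\alpha$ means that $(t,a)\in E$ and that $t>0$ or $a\in X_\alpha$. This condition is $\Pi^0_2$ by Lemma \ref{lem_pi2}, so Lemma \ref{lem_pres} applies. \qed
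\end{proof}

\begin{proposition}\label{prop_ar}
If $\alpha\in S$ then $M_\alpha$ is an AR.
\end{proposition}
\begin{proof}
We show that $P$ is homotopy dense in $M=M_\alpha$. Then $M$ is an ANR by (R2). It is also contractible, because its identity is homotopic to a map into $P$. Hence it is an AR by (R1).

Let $m\geq1$. As $X_\alpha$ is zero-dimensional, (D1) splits it into two disjoint clopen sets $Y^0,Y^1$ such that $Y^i$ contains the points of $X_\alpha$ with $a_m=i$. The sets
\[
K^i=(\{0\}\times Y^i)\cup\{(t,a)\in M:a_m=i\}\qquad(i=0,1)
\]
are disjoint and closed in $M$. Take a continuous $\psi:M\to I$ equal to $i$ on $K^i$, and put
\[
g_m=\max(0,\min(1,3\psi-1)),\qquad\rho_m=\max(0,1-3\min(\psi,1-\psi)).
\]
These functions from $M$ to $I$ have the following properties at $p=(t,a)$:
\begin{itemize}
\item If $a_m\in\{0,1\}$ then $g_m(p)=a_m$,
\item If $t=0$ then $\rho_m(p)=1$,
\item If $\rho_m(p)>0$ then $g_m(p)\in\{0,1\}$.
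\end{itemize}

For $p=(t,a)\in M$ and $u\in I$, define $H_u(p)=(t',a')$ by
\begin{align*}
a'_m&=a_m+\min(1,mu)\,(g_m(p)-a_m)\qquad(m\geq1),\\
t'&=\max\Big(t,\ \sup_{m\geq1}2^{-m}\max(0,u-1/m)\,\rho_m(p)\Big),
\end{align*}
leaving the other coordinates of $a$ unchanged. The terms of the supremum tend to $0$ uniformly, so $H$ is continuous. Clearly $H_0$ is the identity.

Let $u>0$. One has $t'>0$, since $t=0$ implies $\rho_m(p)=1$ for all $m$. It remains to check (\ref{eq_E}) for $(t',a')$. If $t'=t$, it holds because $a_0$ and the coordinates equal to $0$ or $1$ have not moved. If $t'>t$, the supremum is positive and is attained at some $m$. Then $mu>1$ and $\rho_m(p)>0$, so $a'_m=g_m(p)\in\{0,1\}$. Moreover $t'\leq2^{-m}$, so $2^{-n-1}<t'$ implies $m\leq n$. In both cases $H_u(p)\in P$. \qed
\end{proof}

\begin{proposition}\label{prop_not_anr}
If $\alpha\notin S$ then $M_\alpha$ is not an ANR.
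\end{proposition}
\begin{proof}
Let $\Omega=((0,1]\times A)\cup(\{0\}\times X_\alpha)$. The set $M_\alpha=\Omega\cap E$ is closed in $\Omega$. Assume that it is an ANR. Then there are an open set $W\subseteq I\times A$ containing $M_\alpha$ and a retraction $r:W\cap\Omega\to M_\alpha$. Shrinking $W$, we can assume that $r$ changes the coordinate $a_0$ by less than $1$.

The open set $\{a:(0,a)\in W\}$ contains $X_\alpha$. By Theorem \ref{thm_dich} it contains the image of a section $\sigma$. This image is compact, so $[0,2^{-n}]\times\sigma(I^\N)\subseteq W$ for some $n\geq1$. Consider the cube $K=[2^{-n-1},2^{-n}]\times I^n$ and the maps $j:K\to W\cap\Omega$ and $\kappa:I\times A\to K$ given by
\begin{align*}
j(t,x_1,\ldots,x_n)&=\big(t,\sigma(1,x_1,\ldots,x_n,0,0,\ldots)\big),\\
\kappa(t,a)&=\big(\max(2^{-n-1},\min(2^{-n},t)),a_1,\ldots,a_n\big).
\end{align*}
One has $\kappa\circ j=\mathrm{id}$. The definition of $E$ gives $j(\partial K)\subseteq P$, so $\kappa\circ r\circ j$ is the identity on $\partial K$.

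The points of $j(K)$ have $a_0=1$, so the points of $r(j(K))$ have $a_0>0$. By (\ref{eq_E}), $\kappa$ sends every point of $E$ with $a_0>0$ to $\partial K$. Hence $\kappa\circ r\circ j$ retracts $K$ onto its boundary, contradicting Brouwer's theorem. \qed
\end{proof}

\begin{theorem}\label{thm_hilbert}
One can compute from $\alpha$ a presentation of a Polish space which is homeomorphic to $\ell_2$ if $\alpha\in S$, and is not an ANR if $\alpha\notin S$.
\end{theorem}
\begin{proof}
Take $M_\alpha\times\ell_2$, presented using Lemma \ref{lem_P}. If $\alpha\in S$, apply Proposition \ref{prop_ar} and (R3). If $\alpha\notin S$, the product retracts onto a copy of $M_\alpha$, so it is not an ANR by Proposition \ref{prop_not_anr} and (R1). \qed
\end{proof}

\section{Completeness}\label{sec_comp}

The upper bounds follow from a folklore estimate. A $G_\delta$-subset of a presented space is coded by a sequence of lists of basic balls.

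\begin{lemma}\label{lem_upper}
For presented spaces $Y,Z$ and a coded $G_\delta$-set $G\subseteq Y$, the relation ``$G$ is homeomorphic to $Z$'' is $\Sigma^1_2$.
\end{lemma}
\begin{proof}
Let $(z_i)$ be the dense sequence of $Z$. Say that a sequence $(y_i)$ in $G$ \emph{matches} $(z_i)$ if it is dense in $G$ and for every $\nu\in\Baire$,
\[
(z_{\nu(n)})_n\text{ converges in }Z\iff(y_{\nu(n)})_n\text{ converges to a point of }G.
\]
The metrics of $Y$ and $Z$ are complete, so both sides are arithmetical and matching is a $\Pi^1_1$ condition. The image of $(z_i)$ under a homeomorphism from $Z$ onto $G$ is a matching sequence.

Conversely, given a matching sequence, put $h(\lim z_{\nu(n)})=\lim y_{\nu(n)}$. Interleaving two sequences shows that $h:Z\to G$ is well-defined and injective. It is surjective by density. If $p_n\to p$ in $Z$, choose $\nu(n)$ such that $z_{\nu(n)}$ is within $2^{-n}$ of $p_n$ and $y_{\nu(n)}$ is within $2^{-n}$ of $h(p_n)$. Then $z_{\nu(n)}\to p$, so $h(p_n)\to h(p)$. Thus $h$ is continuous, and the same argument applies to $h^{-1}$. \qed
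\end{proof}

\begin{theorem}\label{thm_main}
Each of the following classes of Polish spaces is $\Sigma^1_2$-complete:
\begin{enumerate}
\item The spaces homeomorphic to $\Baire$,
\item The spaces of dimension at most $n$, for any fixed $n\in\N$,
\item The finite-dimensional spaces, and the countable-dimensional spaces,
\item The spaces homeomorphic to $\ell_2$, and the $\ell_2$-manifolds,
\item The ARs, and the ANRs.
\end{enumerate}
\end{theorem}
\begin{proof}
The classes in 1--3 contain $\Baire$ and no strongly infinite-dimensional space, by (D2) and (D4). They are $\Sigma^1_2$-hard by Theorem \ref{thm_baire}. The classes in 4 and 5 contain $\ell_2$ and consist of ANRs. They are $\Sigma^1_2$-hard by Theorem \ref{thm_hilbert}.

For the upper bounds, recall that $\Sigma^1_2$ is closed under number quantifiers and existential real quantifiers. That a sequence of coded $G_\delta$-sets covers the space is a $\Pi^1_1$ condition. Lemma \ref{lem_upper} therefore gives 1 and 4.

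A non-empty $G_\delta$-set $G$ is zero-dimensional iff $G\times\Baire$ is homeomorphic to $\Baire$, which is $\Sigma^1_2$. Together with (D2), this gives 2 and 3. By (R1) and (R3), $Y$ is an AR iff $Y\times\ell_2$ is homeomorphic to $\ell_2$, and an ANR iff $Y\times\ell_2$ is an $\ell_2$-manifold. This gives 5. \qed
\end{proof}

Homeomorphisms between computable copies of these two spaces can consequently be very hard to compute.

\begin{corollary}
Let $Z$ be $\Baire$ or $\ell_2$, and let $z\subseteq\N$ be $\Delta^1_2$. There is a computable Polish space $Y$ homeomorphic to $Z$ such that no homeomorphism from $Z$ onto $Y$ is computable relative to $z$.
\end{corollary}
\begin{proof}
Otherwise a computable Polish space would be homeomorphic to $Z$ iff it has a $z$-computable matching sequence, in the sense of the proof of Lemma \ref{lem_upper}. The index set of such spaces would be $\Pi^1_1$ relative to $z$, hence $\Delta^1_2$. This contradicts Theorem \ref{thm_main}. \qed
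\end{proof}

A compact space of positive dimension contains a non-degenerate continuum. No comparable family of test spaces exists for Polish spaces.

\begin{corollary}
Let $\mathcal{T}$ be a $\bSigma^1_2$-set of presentations of spaces of positive, possibly infinite, dimension. Some strongly infinite-dimensional Polish space contains no homeomorphic copy of a space presented in $\mathcal{T}$.
\end{corollary}
\begin{proof}
A Polish subspace is a $G_\delta$-set, so containing such a copy is a $\bSigma^1_2$ property by Lemma \ref{lem_upper}. It fails for $\Baire$. If it held for all strongly infinite-dimensional Polish spaces, then by Theorem \ref{thm_baire} the complement of a $\bSigma^1_2$-complete set would be $\bSigma^1_2$. \qed
\end{proof}

\section{Discussion and open questions}\label{sec_open}

The bare statement that a homeomorphism exists is already $\Sigma^1_2$. Theorem \ref{thm_main} shows that no characterization of $\Baire$ or of $\ell_2$ among Polish spaces has lower projective complexity. The same holds for the Urysohn space, which is homeomorphic to $\ell_2$ \cite{us}.

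Every non-empty Polish space is the image of $\Baire$ under a continuous open map, a fact whose effective version is central in \cite{hrss}. Such a map has a continuous right inverse iff the space is zero-dimensional: a right inverse is an embedding into $\Baire$, and the converse follows from Michael's zero-dimensional selection theorem \cite{mi}. The existence of a continuous choice of names is therefore $\Sigma^1_2$-complete too.

Some related questions are not settled here. By Theorem \ref{thm_baire}, the class of weakly infinite-dimensional Polish spaces is $\Sigma^1_2$-hard. Its definition only gives the upper bound $\Pi^1_3$, and we do not know its exact complexity. The analytic example of \cite{dsr18} lies in $2^\N\times I$, and we do not know whether the Polish space of Theorem \ref{thm_hyper} can be planar. In particular, our results do not decide whether $\F_0(I^2\setminus\Q^2)$ is $\bPi^1_1$, a question of E.~Pol and R.~Pol recorded in \cite{dsr18}.

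\end{document}
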